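\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\de{\delta}
\def\al{\alpha}

\title[The Kobayashi metric near non-semipositive points]
{Growth of the Kobayashi--Royden metric near non-semipositive boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Kobayashi--Royden metric, up to constants and for all tangent vectors, near a $\mathcal C^{3,1}$-smooth boundary point which is strongly pseudoconcave or where the Levi form has at least two negative eigenvalues. The smoothness assumption is optimal. With one negative eigenvalue in dimension at least three, we find different laws near the null cone, governed by a fourth order invariant.
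\end{abstract}

\maketitle

\section{Behavior of the Kobayashi--Royden metric}

Let $D\Subset\C^n$, $n\ge2$, be a domain. Write $d$ for the distance to $\partial D$, $\D$ for the unit disc, and
$$K_D(z;X)=\inf\{1/t:\ t>0,\ \exists\phi\in\OO(\D,D),\ \phi(0)=z,\ \phi'(0)=tX\}$$
for the Kobayashi--Royden metric. A $\mathcal C^2$-smooth point $a\in\partial D$ is \emph{non-semipositive} if the Levi form on the complex tangent space at $a$ has a negative eigenvalue. Extending work of Forn{\ae}ss and Lee \cite{FL}, Dieu, Nikolov and Thomas \cite[Proposition 1]{DNT} proved that near such a point
\begin{equation}\label{dnt}
S_D(z;X)\asymp\widetilde K_D(z;X)\asymp\frac{|\langle\nabla d(z),X\rangle|}{d(z)^{1/2}}+|X|.
\end{equation}
Here $S_D$ is the Sibony metric and $\widetilde K_D$ is the largest invariant metric with pseudoconvex indicatrices. This covers the Azukawa and Kobayashi--Buseman metrics, but not $K_D$ itself.

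The growth of $K_D$ is $d^{-3/4}$ in the normal direction (Krantz \cite{Kra}) and in cones around it (Fu \cite{Fu}). For $n=2$ and $|X|=1$, \cite[Proposition 3]{DNT} gives its size when $|\langle\nabla d,X\rangle|d^{-1/2}$ is below one constant or above another, and a lower bound of order $d^{-1/6}$ in between. Nikolov and Thomas \cite{NT3} recently extended those two ranges to the models $\{\Re z_1<\psi(|z_2|)\}$. They treat all vectors for $\psi(x)=x$, but for smooth models leave the intermediate range open \cite[Remarks 3(b)]{NT3}. Tangential blow-up caused by a positive eigenvalue appears in \cite{NT1}. For the Kobayashi distance and the Lempert and Green functions, see \cite{NT2,EN}.

Our aim is to obtain the counterpart of \eqref{dnt} for $K_D$. Let $\rho$ be a defining function near $a$, as smooth as $\partial D$. With all derivatives taken at $z$, put $\de=-\rho(z)\asymp d(z)$ and
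$$X_N=\sum\rho_jX_j,\qquad L(X,Y)=\sum\rho_{j\bar k}X_j\overline{Y_k},\qquad L(X)=L(X,X).$$
Let $H_z=\{X:X_N=0\}$, let $N\perp H_z$ satisfy $N_N=1$, and let $X_H=X-X_NN$. The main quantity is the Levi form of $-\sqrt{-\rho}$,
$$B=B(z;X)=\frac{L(X)}{2\de^{1/2}}+\frac{|X_N|^2}{4\de^{3/2}}.$$
With $x_+=\max\{x,0\}$, we set
$$F=F(z;X)=|X|+\sqrt{B_+}.$$
A degenerate Levi form requires one more term. Put
\begin{gather*}
T(X)=\sum\rho_{jk\bar l}X_jX_k\overline{X_l}-L(N,X)\sum\rho_{jk}X_jX_k,\\
\Lambda(X)=\max\{|L(V,X)|:V\in H_z,\ |V|=1\},\\
\Theta(z;X)=\min\left\{\frac{|T(X)|^{1/2}}{(\Lambda(X)+|L(X)|^{1/2})^{1/2}},\ \frac{|T(X)|^{1/3}}{\de^{1/12}}\right\},
\end{gather*}
with $\Theta=0$ if $T(X)=0$.

\begin{proposition}\label{main}
Let $a$ be a non-semipositive $\mathcal C^{3,1}$-smooth boundary point of $D\Subset\C^n$. Assume that the Levi form has at least two negative eigenvalues at $a$, or that it has no positive eigenvalue at any boundary point near $a$. Then, for $z$ near $a$ and all $X\in\C^n$,
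$$K_D(z;X)\asymp|X|+\sqrt{B(z;X)_+}+\Theta(z;X).$$
If the Levi form at $a$ is nondegenerate, $\Theta$ can be omitted. The lower estimate holds near every $\mathcal C^{3,1}$-smooth boundary point.
\end{proposition}

In particular, $K_D\asymp F$ near every strongly pseudoconcave $\mathcal C^{3,1}$ point, hence near every non-semipositive $\mathcal C^{3,1}$ point in $\C^2$. For the model $G=\{\Re z_1<|z_2|^2\}\cap\D^2$ of \cite{DNT,NT3} and small $\de$, this reads
$$K_G((-\de,0);X)\asymp|X|+\de^{-3/4}\left(|X_1|^2-8\de|X_2|^2\right)_+^{1/2}.$$

At an arbitrary non-semipositive point, the formula holds outside a thin set of directions. Put
$$\mu=\mu(z;X)=|L(X)|+|X_N|^2/\de+\de^{1/2}|X|^2.$$

\begin{proposition}\label{any}
Let $a$ be a non-semipositive boundary point of $D\Subset\C^n$. Then
\begin{equation}\label{univ}
K_D(z;X)\lesssim\de^{-3/4}|X_N|+\de^{-1/4}|X|\quad\text{near }a.
\end{equation}
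For each $\eta>0$, we have $K_D\asymp F$ near $a$, with constants depending on $\eta$, in each of the following cases:

(i) $|B|\ge\eta\de^{-1/2}|X|^2$;

(ii) $\partial D$ is $\mathcal C^{3,1}$-smooth near $a$ and $\mu\ge\eta|X|^2$.
\end{proposition}

Part (i) needs only $\mathcal C^2$-smoothness. It locates the transition of \cite[Proposition 3]{DNT} on the cone $B=0$, in every dimension, and replaces the exponent $1/6$ by the optimal $1/4$.
\smallskip

\noindent{\bf Remark.} Part (i) also contains the upper estimate in \eqref{dnt}. Take a bounded $V\in H_z$ with $L(V)=-1$, and $t=C(|X|+|X_N|\de^{-1/2})$ with $C$ large. For $|\zeta|=t$ we have $B(z;X+\zeta V)\le-t^2/(4\sqrt\de)$, so $K_D(z;X+\zeta V)\lesssim t$. The maximum principle for the plurisubharmonic function $\log\widetilde K_D(z;\cdot)$ then gives $\widetilde K_D(z;X)\lesssim t$.
\smallskip

Unlike \eqref{dnt}, the behavior of $K_D$ depends on the number of negative eigenvalues. Let $n\ge3$, let $a$ be $\mathcal C^4$-smooth, and let the Levi form at $a$ be nondegenerate with exactly one negative eigenvalue. By Proposition \ref{any}(ii), only directions close to a unit vector $X_0\in H_a$ with $L(X_0)=0$ remain to be studied. Define
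$$W=W(X_0)=\inf\ \frac14\,\frac{\partial^4(\rho\circ\phi)}{\partial\zeta^2\partial\bar\zeta^2}(0),$$
where $\phi$ runs over the holomorphic germs with $\phi(0)=a$, $\phi'(0)=X_0$ and $\rho\circ\phi=O(|\zeta|^4)$. This number is finite by Lemma \ref{normal}. Up to normalization it is the Chern--Moser--Weyl curvature in the direction $X_0$, whose sign was used for embedding problems in \cite{HZ}. We shall not need that identification.

\begin{proposition}\label{one}
In this situation, let $\eta>0$. The following hold for $z$ close to $a$ and unit vectors $X$ close to $X_0$ with $\mu\le1$. The constants and neighborhoods depend on $\eta$.

(i) If $B\ge\sqrt{(-W)_+}+\eta$, then $K_D\gtrsim F\mu^{-1/4}$.

(ii) If $W<0$, then $K_D\asymp1$ for $B\le\sqrt{-W}-\eta$, and $K_D\asymp F\mu^{-1/4}$ for $B\ge\sqrt{-W}+\eta$.

(iii) If $W>0$, then $\de^{\eta}F\mu^{-1/2}\lesssim K_D\lesssim F\mu^{-1/2}$.
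\end{proposition}

Thus, as $z\to a$ along the normal, $K_D(z;X_0)$ stays bounded if $W<0$ and equals $\de^{-1/4+o(1)}$ if $W>0$. Whatever $W$ is, we may take $X\in H_z$ near $X_0$ with $L(X)=C\sqrt\de$ and $C$ large. Then $F\asymp1$, while $K_D\gtrsim\de^{-1/8}$ by (i). Together with Proposition \ref{main}, this proves the following.

\begin{corollary}
Let $a$ be a non-semipositive $\mathcal C^4$-smooth boundary point with nondegenerate Levi form. Then $K_D\asymp F$ near $a$ if and only if $n=2$ or the Levi form has at least two negative eigenvalues.
\end{corollary}

The next result shows three things. The class $\mathcal C^{3,1}$ cannot be replaced by any $\mathcal C^{3,\gamma}$ with $\gamma<1$. The term $\Theta$ is needed. No formula involving a fixed finite jet of $\rho$ at $z$ can cover all non-semipositive points, even real analytic and Levi nondegenerate ones.

\begin{proposition}\label{sharp}
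Let the bounded domain $D$ be given near $0$ by $\rho<0$, let $z=(-\de/2,0,\dots,0)$, and let $\de\to0$.

(i) If $\rho=2\Re z_1-|z_2|^2+|z_2|^{3+\gamma}$, $0<\gamma<1$, and $X=(\sqrt{2\de},1)$, then $F+\Theta\asymp1$ but $K_D\to\infty$.

(ii) If $\rho=2\Re z_1-|z_2|^2-|z_3|^2+2|z_4|^2\Re z_4$ and $X=(0,0,0,1)$, then $F=1$ but $K_D\asymp\de^{-1/12}$.

(iii) Let $\rho=2\Re(z_1+z_2\bar z_3)+\theta|z_2|^{2k}$, $k\ge3$, and $X=(0,1,0)$. Then $K_D\asymp1$ for $\theta=0$, and $K_D\gtrsim\de^{-1/(4k)}$ for $\theta=1$.
\end{proposition}

The case of exactly one negative eigenvalue is not completely settled here. We do not know whether the factor $\de^\eta$ in Proposition \ref{one}(iii) can be removed. Nor do we determine $K_D$ for $|B-\sqrt{-W}|<\eta$ in (ii), or near the null cone when $W=0$ or when the Levi form is degenerate and not covered by Proposition \ref{main}.

\section{Proof of Propositions \ref{main} and \ref{any}}\label{sec2}

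The main point is to decide when a real cubic polynomial lies below a multiple of $|\zeta|^4$. For $\de>0$, $\ell\in\R$ and $c_1,c_2,c_3,p\in\C$, put
\begin{gather*}
P(\zeta)=-\de+\ell|\zeta|^2+2\Re(c_1\zeta+c_2\zeta^2+c_3\zeta^3+p\zeta^2\bar\zeta),\\
b=\frac{\ell}{2\de^{1/2}}+\frac{|c_1|^2}{4\de^{3/2}},\qquad\sigma=|\ell|^{1/2}+\de^{1/4}.
\end{gather*}

\begin{lemma}\label{nec}
If $M>0$ and $P\le M|\zeta|^4$ on $\C$, then $b\le\sqrt M$ and $|c_2|+|c_3|^2+|p|^2\le C_M\sigma^2$.
\end{lemma}

\begin{proof}
Fix $\theta\in\R$. The polynomial $Ms^4-P(se^{i\theta})$ is nonnegative on $\R$. So it equals $|u_0+u_1s+u_2s^2|^2$ for some $u_j\in\C$, with $|u_0|^2=\de$ and $|u_2|^2=M$. Put $m=2\sqrt{M\de}-\ell$. The coefficient of $s^2$ gives
$$|u_1|^2\le m-2\Re(c_2e^{2i\theta}).$$
Since $\theta$ is arbitrary, $2|c_2|\le m$, and hence $|u_1|^2\le2m$. The coefficients of $s$ and $s^3$ give
$$(\Re(c_1e^{i\theta}))^2\le2\de m,\qquad(\Re(pe^{i\theta}+c_3e^{3i\theta}))^2\le2Mm.$$
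The first inequality yields $|c_1|^2\le2\de m$, that is, $b\le\sqrt M$. Averaging the second yields $|p|^2+|c_3|^2\le4Mm$.
\end{proof}

If the coefficients of $P$ are bounded, it is enough to have $P\le M|\zeta|^4$ on a fixed disc about $0$. The inequality then holds on $\C$ with a larger, controlled $M$.

For the converse we complete a square. Let $\tau,\beta\in\R$, $\al,e\in\C$ and $q=\beta|\zeta|^2+\Re(e\zeta^2)$. If
\begin{equation}\label{choice}
c_1=\tau\al,\qquad c_2=\tau e-\al^2/4,\qquad c_3=-\al e/2,
\end{equation}
then direct expansion gives
\begin{multline}\label{square}
P+(\tau-\Re(\al\zeta)-q)^2=\tau^2-\de+\left(\ell+\tfrac12|\al|^2-2\tau\beta\right)|\zeta|^2\\
+2|\zeta|^2\Re\left((p+\al\beta+\tfrac12\bar\al e)\zeta\right)+q^2.
\end{multline}

\begin{lemma}\label{suf}
Let $c_1\ge0$, $b\le1/100$ and $p=p_0+p_1$, where $-\sqrt{(-\ell)_+}\le p_0\le0$ and $|p_1|\le\sigma/100$. Then $c_2,c_3$ can be chosen so that $|c_2-\ell/2|\le\sqrt\de$, $|c_3|\le\sigma$ and
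$$P\le\tfrac45|\zeta|^4-\tfrac1{20}\sqrt\de\,|\zeta|^2\quad\text{on }\C.$$
\end{lemma}

\begin{proof}
The hypothesis on $b$ means that $c_1^2/\de\le\sqrt\de/25-2\ell$. Let $\al\ge0$ be the square root of the right side. Then $c_1=\tau\al$ with $0\le\tau\le\sqrt\de$. Since $(-\ell)_+\le\al^2/2$ and $\sigma\le\al+2\de^{1/4}$, we may write $p_0=-\al\beta_0$ and $p_1=\al p_2+p_3$, where
$$0\le\beta_0\le1/\sqrt2,\qquad|p_2|\le1/100,\qquad|p_3|\le\de^{1/4}/50.$$
Take $\beta=\beta_0+1/20$ and $e=-1/10-2p_2$, and define $c_2,c_3$ by \eqref{choice}. They obey the stated bounds. Moreover $|q|\le0.88|\zeta|^2$, and \eqref{square} gives
$$P\le\tau^2-\de+\left(\tfrac1{50}\sqrt\de-\tfrac1{10}\tau\right)|\zeta|^2+2|p_3||\zeta|^3+0.775|\zeta|^4.$$
It remains to use $2|p_3||\zeta|^3\le\frac1{50}(\sqrt\de|\zeta|^2+|\zeta|^4)$ and
$$\de-\tau^2+\tfrac1{10}\tau|\zeta|^2+\tfrac1{400}|\zeta|^4\ge\tfrac1{10}\left(\sqrt{\de-\tau^2}+\tau\right)|\zeta|^2\ge\tfrac1{10}\sqrt\de|\zeta|^2.\qedhere$$
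\end{proof}

We now choose coordinates. For $\rho\in\mathcal C^k$, assign to the point $z+h$ the vector
\begin{equation}\label{chart}
w=h+\Big(\sum_{2\le|\gamma|\le k}\frac{\partial^\gamma\rho(z)}{\gamma!}h^\gamma\Big)N,
\end{equation}
where only holomorphic derivatives occur. This is a chart on a ball of fixed radius, tangent to the identity at $z$. For $k=2$, Taylor's formula gives, uniformly in $z$,
\begin{equation}\label{exp2}
\rho=-\de+2\Re w_N+L(w)+o(|w|^2).
\end{equation}
For $\rho\in\mathcal C^{3,1}$ we take $k=3$. Substituting $h=w-\frac12(\sum\rho_{jk}w_jw_k)N+O(|w|^3)$ in $L(h)$, we get
\begin{equation}\label{exp3}
\rho=-\de+2\Re w_N+L(w)+\Re T(w)+O(|w|^4).
\end{equation}
On a disc $w=\zeta X+\zeta^2Y+\zeta^3Z+O(|\zeta|^4)$, \eqref{exp3} becomes $\rho=P+O(|\zeta|^4)$, with
\begin{equation}\label{coef}
\begin{gathered}
\ell=L(X),\quad c_1=X_N,\quad c_2=Y_N,\quad c_3=Z_N,\\
p=L(Y,X)+\tfrac12T(X),\quad b=B(z;X).
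\end{gathered}
\end{equation}
Note that $F$ and $\Theta$ are homogeneous of degree one in $X$.
\smallskip

\noindent{\it Step 1. Lower estimates.} Let $\phi\in\OO(\D,D)$, $\phi(0)=z$, $\phi'(0)=X$. As $D$ is bounded, $\phi$ maps a fixed disc about $0$ into the chart, with bounded Taylor coefficients. In particular $|X|\lesssim1$.

If $\rho\in\mathcal C^{3,1}$, Lemma \ref{nec} and \eqref{coef} give $B_+\lesssim1$ and $|p|+|Y_N|\lesssim\sigma$. Since
$$\tfrac12T(X)=p-Y_NL(N,X)-L(Y_H,X),$$
we obtain $|T(X)|\lesssim\Lambda(X)+|L(X)|^{1/2}+\de^{1/4}$, and so $\Theta\lesssim1$. By homogeneity, $K_D\gtrsim F+\Theta$.

If $\rho$ is only $\mathcal C^2$, the error in \eqref{exp2} is at most $\eta|X|^2|\zeta|^2+C|\zeta|^4$ in modulus, on a disc depending on $\eta$. Lemma \ref{nec} with $\ell=L(X)-\eta|X|^2$ gives $B-\frac\eta2\de^{-1/2}|X|^2\le C_\eta$. This proves the lower estimate in Proposition \ref{any}(i).
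\smallskip

\noindent{\it Step 2. Upper estimates for $\mathcal C^2$ boundaries.} The discs in this step are variants of those in \cite{Fu} and \cite[Lemma 7]{DNT}. Take a bounded $V\in H_z$ with $L(V)=-1$. Let $|X|\le\eps\de^{1/4}$ and $|X_N|\le\eps\de^{3/4}$. On $w=\zeta X+\zeta^2V$, for $|\zeta|$ below a fixed radius and $\eps$ small,
$$\rho\le-\de+2\eps\de^{3/4}|\zeta|+C\eps^2\de^{1/2}|\zeta|^2-\tfrac12|\zeta|^4<0.$$
This proves \eqref{univ}. If $B\ge\eta\de^{-1/2}|X|^2$, the right side of \eqref{univ} is $\lesssim\sqrt B$.

If $B\le-\eta\de^{-1/2}$ and $|X|=1$, then $\al=X_N/\sqrt\de$ is bounded. On $w=\zeta X-\frac14\al^2\zeta^2N$ we have
$$\rho=-(\sqrt\de-\Re(\al\zeta))^2+2\sqrt\de B|\zeta|^2+o(|\zeta|^2),$$
which is negative on a disc depending only on $\eta$. This finishes Proposition \ref{any}(i).
\smallskip

\noindent{\it Step 3. The main disc.} Let $\rho\in\mathcal C^{3,1}$. Suppose that some $V\in H_z$ satisfies
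\begin{equation}\label{V}
|V|\le C_0,\quad L(V)=-1,\quad|L(V,X_H)|^2\le(-L(X_H))_++C_0\de|X|^2.
\end{equation}
We claim that $K_D\lesssim F+\Theta$ for small $\de$, with constants depending on $C_0$.

Normalize $X$ so that $X_N\ge0$ and $F+\Theta=\eps$, a small constant. With $\ell=L(X)$, we then have
$$|X|\le\eps,\quad B\le\eps^2,\quad X_N\lesssim\eps\sqrt\de,\quad|T(X)|\le\eps^2(\Lambda(X)+\sigma).$$
By \eqref{V}, $|L(V,X)|\le\sqrt{(-\ell)_+}+O(\eps\sigma)$. Multiply $V$ by a unimodular constant so that $L(V,X)\le0$. By the definition of $\Lambda$, there is $U\in H_z$ with $|U|\le\eps^2$ and $|L(U,X)+\frac12T(X)|\le\eps^2\sigma$. Hence
$$p:=L(V+U,X)+\tfrac12T(X)+\tfrac12\ell L(N,X)$$
satisfies the hypothesis of Lemma \ref{suf}, with $c_1=X_N$, once $\eps$ is small. Take $c_2,c_3$ from that lemma and put
$$w(\zeta)=\zeta X+\zeta^2(V+U+c_2N)+\zeta^3c_3N.$$
We have $|c_2|+|c_3|\lesssim\eps+\de^{1/4}$ and $L(V)=-1$. So \eqref{exp3} gives
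\begin{multline*}
\rho(w(\zeta))=P+2\Re\left((c_2-\tfrac12\ell)L(N,X)\zeta^2\bar\zeta\right)-|\zeta|^4\\
+O\left((\eps+\de^{1/4}+|\zeta|)|\zeta|^4\right).
\end{multline*}
The second term is $O(\eps\sqrt\de|\zeta|^3)$, which is absorbed by $-\frac1{20}\sqrt\de|\zeta|^2$. Thus $\rho(w(\zeta))\le-|\zeta|^4/10$ for $|\zeta|<r$, provided $\eps,\de,r$ are below fixed constants. Also $\rho(w(0))<0$. Therefore $K_D\le1/r$, and the claim follows.
\smallskip

\noindent{\it Step 4. End of the proof of Proposition \ref{main}.} If there are two negative eigenvalues, $H_z$ contains a complex $2$-plane on which $L$ is uniformly negative. In it we choose $V$ with $L(V,X_H)=0$, and \eqref{V} holds.

If there is no positive eigenvalue near $a$, then the form $C\de|\cdot|^2-L$ is nonnegative on $H_z$, since $L$ and $H_z$ are Lipschitz in $z$. The Cauchy--Schwarz inequality for this form gives \eqref{V} for any bounded $V\in H_z$ with $L(V)=-1$.

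Finally, we check that
\begin{equation}\label{drop}
\Lambda(X_H)\gtrsim|X_H|\quad\Longrightarrow\quad\Theta\lesssim F.
\end{equation}
If $F=1$, then $|X_N|\lesssim\sqrt\de$. So $|T(X)|\lesssim|X|\lesssim\Lambda(X)+\sqrt\de$, and $\Theta\lesssim1$. The hypothesis of \eqref{drop} holds for all $X$ when the Levi form is nondegenerate.\qed
\smallskip

\noindent{\it Step 5. Proof of Proposition \ref{any}(ii).} Only the upper estimate remains. Let $|X|=1$, and let $c>0$ be small in terms of $\eta$. When $\de$ is bounded below, $K_D\lesssim1$. So assume that $\de$ is small, in particular $\de\le c^2$.

If $L(X_H)\le-c$, then $V=X_H/\sqrt{-L(X_H)}$ satisfies \eqref{V}. If $L(X_H)\ge c$, take a bounded $V_0\in H_z$ with $L(V_0)=-1$ and normalize $V_0-X_HL(V_0,X_H)/L(X_H)$. The resulting $V$ has $L(V,X_H)=0$ and satisfies \eqref{V}. In both cases Step 3 and \eqref{drop} give $K_D\lesssim F$.

Otherwise $|L(X)|\le c+Cc|X_N|/\sqrt\de$. Since $\mu\ge\eta$, this forces $|X_N|^2/\de\ge\max\{\eta/2,4|L(X)|\}$. Then $B\ge\eta/(16\sqrt\de)$, and \eqref{univ} gives $K_D\lesssim F$.\qed
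\smallskip

\noindent{\bf Remark.} The upper estimate in Proposition \ref{any}(ii) used only the following data:
\begin{itemize}
\item the inequality $\le$ in \eqref{exp3} on a fixed ball, with $0<\de\le1$;
\item bounds for the coefficients of $L$ and of the form $T$ of bidegree $(2,1)$;
\item a bounded vector $V$ with $V_N=0$ and $L(V)=-1$.
\end{itemize}
It is therefore uniform over families with such data. We apply it below to rescaled domains.

\section{Proof of Proposition \ref{one}}

Since $|X|=1$ and $\mu\le1$, we have
\begin{equation}\label{basic}
\de\le\mu^2,\qquad|X_N|\le\sqrt{\mu\de},\qquad|L(X_H)|\lesssim\mu,\qquad|B|\le\mu/\sqrt\de.
\end{equation}
Write $u=(u_1,u_2,u_3,u'')$, where $u''$ is absent if $n=3$. Give these variables and their conjugates the weights $4,1,3,2$, respectively. A monomial is \emph{mixed} if it is neither holomorphic nor antiholomorphic.

\begin{lemma}\label{normal}
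For $(z,X)$ near $(a,X_0)$ there are holomorphic coordinates $u$ centered at $z$, on a ball of fixed size, in which $X=(X_N,1,0,0)$ and, uniformly,
\begin{equation}\label{nf}
\begin{split}
\rho={}&-\de+2\Re(u_1+u_2\bar u_3)+\lambda|u_2|^2+|u''|^2+\omega|u_2|^4\\
&+E(u)+o(|u|^4).
\end{split}
\end{equation}
Here $\lambda=L(X_H)$, and $\omega\to W$ as $(z,X)\to(a,X_0)$. The polynomial $E$ has degree at most $4$ and bounded coefficients. Its monomials are mixed and of weight at least $5$, and the quadratic ones contain $u_1$ or $\bar u_1$.
\end{lemma}

\begin{proof}
Start with \eqref{chart} for $k=4$, so that all Taylor terms of degrees $2$ to $4$ are mixed. Put $u_1=w_N$. By the signature assumption, $X_H$ extends, continuously in $(z,X)$, to a basis of $H_z$ in which
$$L=\lambda|u_2|^2+2\Re(u_2\bar u_3)+|u''|^2.$$
The only term of weight $3$ is $2\Re(cu_2^2\bar u_2)$. We remove it by taking $u_3+cu_2^2$ as the new $u_3$. This creates only mixed terms of weight at least $4$. The mixed part of weight $4$ can now be written as
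$$2\Re\left(\bar u_2(u_3+c'u_2^3+u_2l(u''))\right)+|u''+u_2^2v|^2+\omega|u_2|^4,$$
with $l$ linear and $v\in\C^{n-3}$. Take $u_3+c'u_2^3+u_2l(u'')$ and $u''+u_2^2v$ as new variables. This substitution preserves weights and gives \eqref{nf}, with coefficients continuous in $(z,X)$.

At $(a,X_0)$, a germ with derivative $X_0$ satisfies $\rho=O(|\zeta|^4)$ exactly when $u_1=O(\zeta^4)$ and $u_3=O(\zeta^3)$. If $u''=\zeta^2v'+O(\zeta^3)$, the coefficient of $|\zeta|^4$ in $\rho$ is then $\omega+|v'|^2$. Hence $\omega=W$ at $(a,X_0)$.
\end{proof}

Up to conjugation of factors, each monomial of $E$ is of one of three types:
\begin{enumerate}
\item[(a)] it contains $u_1$ and has degree at least $2$;
\item[(b)] it contains $u_3$ and has degree at least $3$;
\item[(c)] it contains only $u_2,u''$ and has weight at least $5$.
\end{enumerate}

\noindent{\it Upper estimate in (iii).} Put $u=(\mu^2v_1,\mu^{1/2}v_2,\mu^{3/2}v_3,\mu v'')$. By \eqref{basic} and \eqref{nf}, the function $\rho/\mu^2$ of $v$ satisfies the conditions of the last Remark, with $\de/\mu^2$ in place of $\de$. The vector $X$ becomes $\mu^{-1/2}Y$, where $Y=(X_N\mu^{-3/2},1,0,0)$ and $|Y|\asymp1$. For the rescaled function and the vector $Y$, the value of $B$ is unchanged and the value of $\mu$ is at least $1$. Hence $K_D\lesssim\mu^{-1/2}F$.
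\smallskip

\noindent{\it Upper estimates in (ii).} Let $W<0$, and first let $B\ge\sqrt{-W}+\eta$. Restrict to $u''=0$. Every remaining monomial of $E$ contains $u_1$, $u_3$ or a conjugate of these. On a fixed ball, $\omega|u_2|^4+o(|u|^4)\le|u_1|^4+|u_3|^4$. So, with $u=(\mu v_1,v_2,\mu v_3,0)$, the function $\rho/\mu$ satisfies the conditions of the Remark.

The vector $X$ becomes $(X_N/\mu,1,0)$, which has norm $\asymp1$. The new value of $B$ is $B/\sqrt\mu$. The new value of $\mu$ is at least $(|L(X)|+|X_N|^2/\de)/\mu$, which is $\gtrsim1$ because $B\ge\eta$. Thus $K_D\lesssim F\mu^{-1/4}$.

Now let $B\le\sqrt{-W}-\eta$. Then $\al=X_N/\sqrt\de$ tends to $0$ as $(z,X)\to(a,X_0)$. Put $\beta=B_+$ and
$$u(\zeta)=\left(X_N\zeta-\tfrac14\al^2\zeta^2,\ \zeta,\ \gamma\zeta^2,\ 0\right).$$
The cubic Taylor polynomial $P$ of $\rho\circ u$ has $c_3=0$, and $p$ is affine in $\gamma$, of the form $\gamma(1+O(|X_N|))+O(|\al|)$. Choose $\gamma=O(|\al|)$ so that $p=-\al\beta$. By \eqref{square} with $\tau=\sqrt\de$ and $e=0$, we get $P\le\beta^2|\zeta|^4$. Hence
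$$\rho(u(\zeta))\le(\beta^2+W+o(1))|\zeta|^4\quad\text{as }(z,X,\zeta)\to(a,X_0,0).$$
This is negative on a fixed punctured disc, and $\rho(u(0))<0$. So $K_D\asymp1$.
\smallskip

The lower estimates rest on a lemma about graphs over the $u_2$-axis.

\begin{lemma}\label{graph}
Let $u(\zeta)=(f(\zeta),\zeta,g(\zeta),h(\zeta))$, $|\zeta|<R$, be a holomorphic disc in $\{\rho<0\}$, with $R$ small, $u(0)=0$, $u'(0)=X$ and $|u|\lesssim R$. Put $\kappa=\de R^{-4}+\mu R^{-2}$. Then $B_+\lesssim1+\sqrt\kappa$. If moreover $R$, $\kappa$ and $|\omega-W|$ are small enough in terms of $\eta$, then $B<\sqrt{(-W)_+}+\eta$.
\end{lemma}

\begin{proof}
Put $M=R^4(1+\kappa)$ and $\Phi(s)=\sup_{|\zeta|<s}(|f|+R|g|+|h|^2)$. Inspecting the types (a), (b), (c), we see that $|E|\lesssim R\Phi(s)+R^5$ for $|\zeta|<s$. So on this disc
$$2\Re(f+\bar\zeta g)+|h|^2\le\Xi:=C(M+R\Phi(s)).$$
On a circle $|\zeta|=s'<s$, the function $f+\bar\zeta g$ agrees with the holomorphic function $f+s'^2g/\zeta$, which vanishes at $0$. Averaging therefore bounds the mean of $|h|^2$ by $\Xi$. The Borel--Carath\'eodory inequality gives $|f+s'^2g/\zeta|\lesssim\Xi$ on $|\zeta|<s/4$, both for $s'=s/2$ and for $s'=3s/4$. Consequently
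$$\Phi(s/4)\lesssim M+R\Phi(s)\qquad(R/16\le s\le R).$$
Since $\Phi(R)\lesssim R$ and $R^4\le M$, three iterations give $\Phi(R/64)\lesssim M$.

Apply Cauchy's estimates to the factors of each monomial in \eqref{nf}. For $|\xi|\le1/100$ we obtain
$$M^{-1}\rho(u(R\xi))=P(\xi)+Q(\xi)+O(|\xi|^5)+o(1)|\xi|^4,$$
where $o(1)\to0$ as $R\to0$. Here $P$ is cubic, $Q$ is homogeneous of degree $4$, and both have bounded coefficients. The number $b$ attached to $P$ is $B/\sqrt{1+\kappa}$. So Lemma \ref{nec} proves the first assertion.

The monomials of $E$ contribute $O(R)$ to $Q$. Hence the coefficient of $|\xi|^4$ in $Q$ is at least $\omega/(1+\kappa)-O(R)$. The parameters $\de,\ell,c_1$ of $P$ are $O(\kappa)$, so by Lemma \ref{nec} all coefficients of $P$ tend to $0$ with $\kappa$.

Let $\theta>0$. For $R$ small, there is $r=r(\theta)$ such that $P+Q\le\theta|\xi|^4$ for $|\xi|\le r$. For $\kappa$ small, $|P|\le\theta|\xi|^4$ for $|\xi|\ge r$. Then $Q\le2\theta|\xi|^4$ on $|\xi|=r$, hence everywhere, and
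$$U:=3\theta|\xi|^4-P-Q\ge0\quad\text{on }\C.$$
By Hilbert's theorem \cite{Hil}, a nonnegative polynomial of degree at most $4$ in two real variables is a sum of squares of real polynomials of degree at most $2$. Write $U=|\mathbf q|^2$, where $\mathbf q$ is a vector of such polynomials. Convexity of the norm gives
$$b=-\partial_\xi\partial_{\bar\xi}|\mathbf q|(0)\le|\mathbf q_{\xi\bar\xi}|.$$
The coefficient of $|\xi|^4$ in $U$ is $|\mathbf q_{\xi\bar\xi}|^2+\frac12|\mathbf q_{\xi\xi}|^2$. Therefore $b_+^2\le3\theta-\omega/(1+\kappa)+O(R)$, which proves the second assertion.
\end{proof}

Now take a disc in $D$ through $z$ with derivative a positive multiple of $X$. After shrinking its parameter by a fixed factor, it is a uniformly bounded map $u$ on $\D$ with values in the chart, and $u'(0)=\eps X$. We must bound $\eps$ from above.
\smallskip

\noindent{\it Proof of (i), and of the lower estimate in (ii).} We have $u=\eps\zeta X+O(|\zeta|^2)$. By Rouch\'e's theorem, $u_2$ has an inverse on a disc of radius $c\eps^2$, and the resulting graph satisfies $|u|\lesssim\eps^2$. By the Schwarz lemma, Lemma \ref{graph} applies to its restriction to any small radius $R\le c\eps^2$.

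Take $R\asymp\eps^2$, small in terms of $\eta$. Since $B\ge\sqrt{(-W)_+}+\eta$, the two assertions of the lemma together give $\kappa\gtrsim B^2$. By \eqref{basic}, $\kappa/B^2\le x^2+x$, where $x=\mu/(RB)^2$. Hence $x\gtrsim1$, that is, $\eps^2\lesssim\sqrt\mu/B$. As $F\asymp\sqrt B$ here, the result follows.
\smallskip

\noindent{\it Lower estimate in (iii).} We use the classical maximal terms of power series. If the estimate fails, there is a sequence of data $(z,X,u)$ with
$$\eps F\de^\eta\mu^{-1/2}\to\infty.$$
We omit the index. Proposition \ref{main} gives $\eps F\lesssim1$, so $\mu=o(\de^{2\eta})$ and $\de\to0$. For a sequence $x$, write
$$[x]=\lim\frac{\log|x|}{\log(1/\de)}.$$
After a diagonal extraction, these limits exist in $[-\infty,\infty)$ for $\eps$, $F$, $\mu$, $\lambda$, $X_N$ and all Taylor coefficients $c_{jk}$ of the components $u_j$. Put $e=[\eps]\le0$. Since $F^2\lesssim\mu/\sqrt\de$, we have
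\begin{equation}\label{contra}
2e+2[F]>[\mu],\qquad[\mu]<0,\qquad e>-1/4.
\end{equation}

For $t<0$ let $m_j(t)=\sup_{k\ge1}([c_{jk}]+kt)$, so that $m_j(t)\le t$. Either $m_j\equiv-\infty$, or $m_j$ is convex and locally piecewise affine with positive integer slopes. On the circle $|\zeta|=\de^{-t}$ we have $[\max|u_j|]=m_j(t)$. If $m_j$ is affine near $t$ with slope $k$, then $u_j=c_{jk}\zeta^k(1+o(1))$ on that circle. For $j\ge3$ the slopes are at least $2$, and $m_j(t)\le2t$. The main terms of \eqref{nf} lead us to define
$$\Sigma=\max\Big\{-1,\ m_1,\ m_2+m_3,\ [\lambda]+2m_2,\ \max_{j\ge4}2m_j,\ 4m_2\Big\}<0.$$
We extend these functions to $t=0$ by their limits. Let $(-\infty,t_0)$ and $(-\infty,t_1)$ be the largest intervals of this form in $t<0$ on which $m_2=e+t$ and $m_3<m_2$, respectively. Both $t_0$ and $t_1$ are at least $e$.

Let $t<t_1$ be a corner neither of $\Sigma$ nor of any $m_j$. Let $\nu$ and $k$ be the slopes of $\Sigma$ and $m_2$ at $t$. On the circle, every monomial of $E$ has exponent less than $\Sigma(t)$:
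\begin{itemize}
\item for type (a), the exponent is at most $m_1+t$;
\item for type (b) without $u_1$, it is at most $m_2+m_3+t$ or $\max_{j\ge4}2m_j+t$;
\item for type (c), it is at most $5\Sigma/4$.
\end{itemize}
Also $4m_j<\Sigma$ for $j\ne2$, so the remainder $o(|u|^4)$ is negligible. Thus $\rho\circ u$ equals the sum of the leading monomials of those main terms which attain $\Sigma(t)$, up to an error which is $o(1)$ times the sum of their moduli. All these monomials have degree $\nu$.

Suppose $\nu>2k$. Then neither $-\de$ nor $\lambda|u_2|^2$ is among them, and their sum is
$$2\Re(c\zeta^\nu)+2\Re(c'\zeta^{\nu-k}\bar\zeta^k)+c''|\zeta|^\nu.$$
Here $c''$ is a sum of nonnegative contributions, because $\omega>0$. The frequencies $\nu$, $\nu-2k$ and $0$ are distinct. A real trigonometric polynomial with nonnegative mean has maximum at least the modulus of each of its Fourier coefficients. So $\rho\circ u>0$ somewhere on the circle, which is impossible. We conclude that
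\begin{equation}\label{mono}
\Sigma-2m_2\ \text{ is nonincreasing on }(-\infty,t_1).
\end{equation}

If also $t<t_0$, then $k=1$ and $\nu\le2$. For $\nu=0$, $\Sigma=-1$. For $\nu=1$, $\Sigma=[X_N]+m_2\le\frac12([\mu]-1)+m_2$. For $\nu=2$, only $2\Re u_1$ and $\lambda|u_2|^2$ can attain $\Sigma$. The second must do so, since the first changes sign. In all cases, and then by continuity,
\begin{equation}\label{start}
\Sigma(t)\le\max\{-1,\ [\mu]+2m_2(t)\}\quad\text{for }t\le\min\{t_0,t_1\}.
\end{equation}
At $t=e$ this gives $\Sigma-2m_2\le\max\{-1-4e,[\mu]\}<0$. By \eqref{mono}, $\Sigma<2m_2$ on $[e,t_1]$. Since $m_2+m_3\le\Sigma$, it follows that $t_1=0$.

Put $y=m_2(t_0)=e+t_0\le e$. The slope of $m_2$ is at least $2$ after $t_0$, so $m_2(0)\ge2e-y$. By \eqref{mono},
$$2m_2(0)\le\Sigma(0)-2m_2(0)\le\Sigma(t_0)-2y.$$
Hence $4e\le\Sigma(t_0)$. As $4e>-1$, \eqref{start} yields
\begin{equation}\label{key}
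-1<4e\le[\mu]+2y,\quad\text{and in particular}\quad2e\le[\mu].
\end{equation}

For $t$ slightly less than $t_0$ we have $\Sigma<2m_2$, so $m_j<m_2$ for $j\ne2$. Moreover $u_2=\eps\zeta(1+o(1))$ on $|\zeta|\le\de^{-t}$. Therefore Lemma \ref{graph} applies with $R=\eps\de^{-t}/2$. Letting $t\to t_0$, we get
$$2[F]\le\max\left\{0,\ -\tfrac12-2y,\ \tfrac12[\mu]-y\right\}\le[\mu]-2e,$$
where the last inequality follows from \eqref{key}. This contradicts \eqref{contra}.\qed

\section{Proof of Proposition \ref{sharp}}

As in the previous section, a disc through $z$ with derivative $\eps X$ contains a graph over $\{|z_2|<c\eps^2\}$ with derivative $X$, when $X_2=1$.
\smallskip

(i) Here $B=0$ and $T=0$. Suppose that $K_D$ is bounded along a sequence $\de\to0$. Then there are uniformly bounded graphs $(f(\zeta),\zeta)$ over a fixed disc, with
\begin{gather*}
f(\zeta)=-\de/2+\sqrt{2\de}\,\zeta+c_2\zeta^2+c_3\zeta^3+O(|\zeta|^4),\\
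2\Re f(\zeta)<|\zeta|^2-|\zeta|^{3+\gamma}.
\end{gather*}
Add this inequality at $\zeta$ and $-\zeta$, where $|\zeta|=s$ and $c_2\zeta^2\ge0$. We obtain
$$2|c_2|\le1-s^{1+\gamma}+Cs^2+\de/s^2.$$
Fixing a small $s$, we see that $\limsup2|c_2|<1$. On the other hand, the inequality at $\zeta=\sqrt{\de/2}$ gives $\Re c_2\le-1/2+o(1)$. This is a contradiction.
\smallskip

(ii) Here $X_N=L(X)=\Lambda(X)=0$ and $T(X)=2$. Apply Proposition \ref{main}.
\smallskip

(iii) For $\theta=0$, use the disc $\zeta\mapsto(-\de/2,\zeta,0)$. For $\theta=1$, consider a graph $(f(\zeta),\zeta,g(\zeta))$ over $|\zeta|<c\eps^2$. Since $f(0)=-\de/2$ and $g'(0)=0$, the mean of $\rho$ over $|\zeta|=s$ is $-\de+s^{2k}$. It must be negative for all $s<c\eps^2$, so $\eps^{4k}\lesssim\de$.\qed

\end{document}
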